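# Unit-contrast and quantum-limited recombiners for interacting trapped Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The last element of a double-well interferometer must turn a relative phase into an atom-number difference while the atoms keep interacting. We construct two such recombiners in the two-mode model, for any interaction strength. Both use only a bounded tunnel coupling and a bounded tilt, and neither depends on the atom number $N$ at fixed mean-field interaction. The first is an explicit pulse train whose mean-field contrast is exactly one. The second makes the output imbalance arbitrarily close to $\phi/\pi$ on all but an arbitrarily small part of the phase circle, and insensitive to the input number fluctuations. At large $N$, one atom count then approaches the quantum Cramér–Rao bound of a squeezed input at every phase in this range, which is almost twice the range of an ideal linear beam splitter. The second result is an existence theorem, with no practical bound on the duration.

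A good recombiner has a high contrast, assigns different signals to different phases, and adds no noise. In a trapped condensate, interactions work against all three properties [1,2]. Berrada *et al.* [3] built a Josephson recombiner and a non-adiabatic one, with contrasts of about 20% and 42%. Neither reached the standard quantum limit. They also noted that self-trapping [4] bounds the contrast of the Josephson recombiner by $2\sqrt{\Lambda-1}/\Lambda$, where $\Lambda$ is the ratio of interaction to tunnelling. They concluded that this points to operation at $\Lambda<1$, which their atom chip could not easily reach.

The best remedy demonstrated since is to remove the interaction. Petrucciani *et al.* [5] obtained tunnelling beam splitters of near-unit contrast by using a Feshbach resonance. Such a linear device gives a sinusoidal signal, which determines the phase on an interval of length $\pi$ at most. With the interaction present, Grond *et al.* [2] found numerically that Heisenberg scaling can survive for number-squeezed inputs, and driving is known to transfer a given self-trapped state between the wells [6].

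Interactions have also been used as a readout resource. Echo schemes are accurate in a narrow phase window [7]. Variational circuits [8], quantum deamplification [9] and adaptive measurements on several ensembles [10] widen that window. The closest of these to our work is Ref. [9], where two-axis twisting contracts the phase and extends the range to nearly $2\pi$. These wide-range schemes assume interaction-free rotations, which are unavailable when $\Lambda\gg1$. Related controllability theorems for Hamiltonian flows use controls of unbounded amplitude [11].

Here we leave the interaction on, with fixed sign and strength, and bound both controls. We prove that unit contrast, a linear response over almost $2\pi$, and quantum-limited noise can be approached simultaneously for every $\Lambda>0$. To our knowledge this has not been shown before for any interacting double well.

## Setup and methods

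We describe $N$ atoms in two modes by a spin $N/2$, with $2\hat S_z=N_L-N_R$. Time is measured in units of $\hbar/2J$, where $J$ is the largest available tunnel coupling. The Hamiltonian is

$$\hat H=\frac{\Lambda}{N}\hat S_z^2+\epsilon(t)\hat S_z-j(t)\hat S_x,\qquad \Lambda=\frac{UN}{2J}>0. \tag{1}$$

A *protocol* is a pair of piecewise continuous controls on a finite time interval, with

$$0\le j\le1,\qquad |\epsilon|\le\Lambda .$$

The mean-field state is a point $(x,y,z)=(r\cos\phi,r\sin\phi,z)$ of the unit sphere, with $r=\sqrt{1-z^2}$. It obeys $\dot\phi=\partial_zH$ and $\dot z=-\partial_\phi H$, where

$$H=\tfrac12\Lambda z^2+\epsilon z-j\,r\cos\phi . \tag{2}$$

A protocol defines an area-preserving map $\Psi$ of the sphere. Its *response* $F=z\circ\Psi$ is the output imbalance as a function of the input $(\phi,z)$. Balanced inputs lie on the equator, and the contrast is $\max_\phi|F(\phi,0)|$, as in Ref. [3]. The derivative $\partial_zF$ converts input number fluctuations into output noise, so a quantum-limited device should make it small.

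## Recombiners

***Pulsed Josephson recombiner.*** The self-trapping bound follows from energy conservation at constant $j$. It is lifted if the barrier is raised whenever the Josephson current is about to reverse, and lowered again half a turn of the phase later. Define

$$r_k=\frac{\sqrt{1+\Lambda^2}-1}{\Lambda}-\frac{2(k-1)}{\Lambda},\qquad z_k=\sqrt{1-r_k^2}. \tag{3}$$

**Theorem 1.** *For every $\Lambda>0$ there is a train of $n=\lceil(1+\sqrt{1+\Lambda^2})/2\rceil$ pulses, with $j\in\{0,1\}$ and $\epsilon=0$, for which $F(\mp\pi/2,0)=\pm1$. After $k<n$ pulses these two imbalances are $\pm z_k$. The total duration satisfies*

$$T\le\frac{\pi^2}{2}+\frac{\pi z_1}{2}+\frac{5\pi}{2\Lambda z_1}=\frac{\pi^2}{2}+O(\Lambda^{-1/2})\quad(\Lambda\to\infty).$$

The proof is in the Supplemental Material (SM). Since $|\dot z|\le r$, any protocol of unit contrast lasts at least $\pi/2$. At strong interaction the train is therefore within a factor $\pi+o(1)$ of the speed limit.

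For the value $\Lambda\approx7$ of Ref. [3], the self-trapping bound is $0.70$. Equation (3) gives $z_k=0.50$, $0.81$, $0.96$ and $0.9999$ after one to four pulses. With $J/h=40$ Hz, the estimates in the SM put two pulses at about 5 ms or less and four pulses below 10 ms.

***Full-range recombiner.*** Theorem 1 fixes the extreme values of the response, but not its shape or its noise. Our main result controls all three. Fix $0<\phi_m<\pi$ and let $I=[-\phi_m,\phi_m]$.

**Theorem 2.** *Let $\Lambda>0$ and $\eta>0$, and let $f:I\to(-1,1)$ be smooth with $f'>0$. There is a protocol such that, at every point $(\phi,0)$ with $\phi\in I$,*

$$|F-f|<\eta,\qquad|\partial_\phi F-f'|<\eta,\qquad|\partial_zF|<\eta . \tag{4}$$

Taking $f=\phi/\pi$ and $\phi_m$ near $\pi$ gives a linear phase meter with contrast as close to one as desired. Some arc must be excluded because $F$ is periodic. The hypothesis $\Lambda\ne0$ is also needed, since otherwise $\Psi$ is a rotation and the response is sinusoidal.

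The protocol consists of a *reshaper* followed by an *amplifier*. Both are constructed in the SM.

**Proposition 1 (reshaper).** *Let $g:I\to(-\pi,\pi)$ and $\kappa:I\to\mathbb R$ be smooth, with $g'>0$ and $g(0)=0$. There is a sequence of protocols for which, uniformly on $I$,*

$$\Psi(\phi,0)\to(g(\phi),0),\qquad D\Psi(\phi,0)\to\begin{pmatrix}g'&g'\kappa\\0&1/g'\end{pmatrix}.$$

**Proposition 2 (amplifier).** *For every $0<c<1$ there are a protocol with response $F_A$ and an arc of the equator, shorter than $\pi$, on which $\partial_\phi F_A>0$ and $F_A$ takes all values in $[-c,c]$.*

*Proof of Theorem 2.* Choose $c$ with $f(I)\subset(-c,c)$. A tilt applied at $j=0$ rotates the equator, so we may assume that the amplifier's arc contains $0$ and that $F_A(0,0)=f(0)$. Define $g$ on this arc by $F_A(g(\phi),0)=f(\phi)$, and set

$$\kappa=-\frac{\partial_zF_A}{g'^2\,\partial_\phi F_A}\bigg|_{(g(\phi),0)} .$$

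Apply the reshaper and then the fixed amplifier. By the chain rule, $F\to f$, $\partial_\phi F\to f'$, and

$$\partial_zF\to g'\kappa\,\partial_\phi F_A+\partial_zF_A/g'=0,$$

all uniformly on $I$. ∎

We now return to the many-body dynamics (1). Let the state before the phase shift satisfy

$$\langle(N/2-\hat S_x)^2\rangle\le\nu^2,$$

and write $\xi_y^2=4\langle\hat S_y^2\rangle/N$ and $\xi_z^2=4\langle\hat S_z^2\rangle/N$. The state may be mixed. Coherent states, and Gaussian states of any fixed squeezing, have $\nu$ bounded as $N\to\infty$. The phase is imprinted by $e^{-i\phi\hat S_z}$.

**Theorem 3.** *For every $\Lambda>0$, $\phi_m<\pi$ and $\eta>0$ there are a protocol, a phase estimator depending only on the measured imbalance, and a constant $C$, all independent of $N$ and of the state, with the following property. For every $\phi\in I$, the single-shot root-mean-square error obeys*

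$$\sqrt N\,\Delta\phi\le(1+\eta)\,\xi_y+\eta\,\xi_z+\frac{C(1+\nu)}{\sqrt N}. \tag{5}$$

*Additive counting noise of rms size $\sigma_d$ in $N_L-N_R$ raises the bound on $\Delta\phi$ by at most $(1+\eta)\pi\sigma_d/N$.*

The quantum Fisher information is at most $N\xi_z^2$. No measurement with a locally unbiased estimator can therefore give $\sqrt N\Delta\phi<1/\xi_z$. For minimum-uncertainty states $\xi_y\xi_z\to1$, and Eq. (5) meets this bound within a factor $1+\eta(1+\xi_z^2)$ as $N\to\infty$. In particular, any fixed degree of phase squeezing can be read out below the standard quantum limit on all of $I$. Counting noise much smaller than $\xi_y\sqrt N$ atoms has no effect at leading order.

## Perspectives

Within the two-mode model, the self-trapping bound on the contrast is a property of constant coupling, and two pulses already exceed it at $\Lambda=7$. Interactions of any strength also allow a readout with almost twice the unambiguous range of a noninteracting beam splitter, with arbitrarily little loss of sensitivity.

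These results are analytical, and we report no experiment or simulation. The model omits higher modes and the damping, with a time constant of about 5 ms, observed in Ref. [3]. That damping would affect even the pulse train. The protocol of Theorem 2 involves several separations of scale, and we have no useful bound on its duration or on $C$. Theorem 3 gives any constant gain over shot noise at sufficiently large $N$, but not Heisenberg scaling. Short protocols that satisfy Eq. (4) with moderate $\eta$ remain to be found, and Eq. (4) supplies a mean-field cost function for that search.

# Supplemental Material: proofs for the two recombiners

## Pulsed Josephson recombiner

At $\epsilon=0$ the equations of motion are

$$\dot x=-\Lambda zy,\qquad\dot y=z(\Lambda x+j),\qquad\dot z=-jy .$$

They are invariant under $(y,z)\to(-y,-z)$, so it suffices to follow the input $(0,-1,0)$.

During the first pulse, energy conservation gives $x=\Lambda z^2/2$, and hence $y^2=1-z^2-\Lambda^2z^4/4$. The imbalance rises to $z_1$, where $y=0$ and $\phi=0$. Here $z_1^2=2r_1/\Lambda$. Concavity in $z^2$ gives $y^2\ge1-z^2/z_1^2$, so this pulse lasts at most $\pi z_1/2$.

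For the later pulses, take $a\ge2/\Lambda$ and $b=a-2/\Lambda$. On the energy curve $x=\frac\Lambda2(a^2-r^2)-a$,

$$y^2=r^2-x^2=\frac{\Lambda^2}{4}(a^2-r^2)(r^2-b^2). \tag{S1}$$

Suppose that a pulse has ended at $r=r_k$ and $\phi=0$.

If $r_k>2/\Lambda$, wait at $j=0$ for the time $\pi/(\Lambda z_k)$, which brings the phase to $\pi$. The state now lies on (S1) with $a=r_k$. Switching on $j=1$ gives $\dot y=z(1-\Lambda a)<0$. Thus $z$ increases until $r=b=r_{k+1}$, where $\phi=0$ again.

If $r_k\le2/\Lambda$, wait instead until $\cos\phi=-\Lambda r_k/2$ with $\phi\in[\pi,3\pi/2)$. The state lies on (S1) with $b=0$, and the next pulse takes it to the pole. The number of pulses is therefore $1+\lceil\Lambda r_1/2\rceil=n$.

In both cases the pulse lasts at most

$$\int\frac{d(r^2)}{2z|y|}\le\frac1{\Lambda z_k}\int_{b^2}^{a^2}\frac{dw}{\sqrt{(a^2-w)(w-b^2)}}=\frac{\pi}{\Lambda z_k}.$$

Adding the waiting times gives

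$$T\le\frac{\pi z_1}2+\frac{5\pi}{2\Lambda z_1}+\frac{2\pi}\Lambda\sum_{k=2}^{n-1}\frac1{z_k}.$$

The last term is at most $\pi\int_0^1dr/\sqrt{1-r^2}=\pi^2/2$. This proves Theorem 1. ∎

## Full-range recombiner

### Control near one point

Let $o$ be the point $\phi=z=0$. Away from the meridian $\phi=\pi$ we use the canonical coordinates

$$q=2\tan(\phi/2),\qquad\zeta=\frac{z}{1+q^2/4}.$$

The $k$-jet of a map is its Taylor polynomial of degree $k$ at $o$. The $k$-jets of area-preserving maps fixing $o$ form a Lie group $G_k$, with $G_1=SL_2(\mathbb R)$. For $k\ge2$, the kernel $V_k$ of $G_k\to G_{k-1}$ is the additive group of homogeneous Hamiltonians of degree $k+1$. It commutes with every jet whose linear part is the identity.

**Lemma 1.** *Every element of $G_k$ is the jet of a protocol. On compact subsets of $G_k$ the durations can be chosen bounded.*

We use two standard results on families of vector fields whose Lie brackets span every tangent space. First, the set reachable from a point in time at most one has nonempty interior [12]. Second, if the manifold is compact and connected and the fields preserve volume, every point is reachable from every other [13]. The semigroup argument is in the spirit of Ref. [14].

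*Proof.* The Hamiltonians (2) span $x$, $z$ and $z^2$. The Lie algebra they generate under the Poisson bracket is rotation invariant and contains the harmonics of degrees one and two. Moreover, $\{z^2,(x+iy)^l\}$ is a nonzero multiple of the harmonic $z(x+iy)^l$, of degree $l+1$. The algebra thus contains all harmonics of positive degree.

Polynomials have arbitrary jets at any point. The bracket condition therefore holds both on the sphere and on the manifold of $k$-jets at $o$ of area-preserving maps into the sphere. By [12], an open set of such jets is reachable. By [13], the image point of one of them can be steered back to $o$. Hence the semigroup $\Sigma_k\subset G_k$ of realized jets contains an open set $O$ reached in bounded time.

We show that $\Sigma_k=G_k$ by induction. For $k=1$, the plasma oscillation at $j=1$, $\epsilon=0$ supplies a subgroup $\mathcal R$ conjugate to $SO(2)$. The singular value decomposition gives $g^{-1}\in\mathcal Rg\mathcal R$ for every $g\in SL_2(\mathbb R)$. So $\Sigma_1$ is a subgroup with interior, and equals $G_1$.

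For $k\ge2$, the semigroup $\Sigma_k$ projects onto $G_{k-1}$. Hence $S=\Sigma_k\cap V_k$ is an additive semigroup containing a ball, and it suffices to prove $S=V_k$. Let $\ell$ be a linear functional with $\ell\ge0$ on $S$. We claim that $\ell=0$.

If $k=2$, choose $w\in\Sigma_2$ with linear part $-1$. Conjugation by $w$ negates cubic Hamiltonians. Since $w^2\in V_2$ commutes with $w$, we have $w^2=1$. For $v\in S$ it follows that $wvw=-v\in S$, so $\ell=0$.

If $k\ge3$, take homogeneous Hamiltonians $a$ and $b$ of degrees $3$ and $k$. Choose $A_\pm,B_\pm\in\Sigma_k$ equal to $e^{\pm a},e^{\pm b}$ modulo $V_k$. Then

$$A_+^nB_+^nA_-^nB_-^n=\pm n^2\{a,b\}+O(n)\in S,$$

with a sign fixed by convention. Letting $n\to\infty$, and repeating with $-a$, gives $\ell(\{a,b\})=0$. These brackets span $V_k$, as one sees from $a=q^3$ and $a=\zeta^3$. Again $\ell=0$.

The convex cone generated by $S$ is therefore all of $V_k$. Let $v$ be the centre of a ball of radius $\varepsilon$ in $S$, and write $-v=\sum c_is_i$ with $c_i\ge0$ and $s_i\in S$. Then $S$ contains balls of radius $n\varepsilon$ around the bounded sequence $nv+\sum\lfloor nc_i\rfloor s_i$. Hence $S=V_k$.

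Finally, a compact set is covered by finitely many translates $gO$, which bounds the durations. ∎

**Lemma 2.** *Fix $K,m>1$ and put $q=\rho Q$, $\zeta=\beta\Pi$, with $\rho^K\le\beta\le\rho$. Let $h_t(Q,\Pi)$, $0\le t\le1$, be polynomials without linear terms, with degree and coefficients bounded independently of $\rho$. Suppose that their trajectories from a neighbourhood of a compact set $\mathcal K$ stay in a fixed bounded region. Then, as $\rho\to0$, some protocol reproduces their time-one map on $\mathcal K$ with error $O(\rho^m)$ in the $C^1$ norm of the coordinates $(Q,\Pi)$.*

*Proof.* Let $d$ be the degree. In the coordinates $(q,\zeta)$ the Hamiltonian is $\rho\beta h_t(q/\rho,\zeta/\beta)$, whose coefficients are $O(\rho^{-Kd})$. Divide the flow into $n=\lceil\rho^{-Kd}\rceil$ equal steps. Each step fixes $o$ and has uniformly bounded derivatives near $o$, and for each $k$ the $k$-jets of the steps lie in a compact set.

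By Lemma 1, each step has the same $k$-jet as a protocol of bounded duration, which also has bounded derivatives. At distance $O(\rho)$ from $o$, Taylor's theorem bounds their difference by $O(\rho^{k-K})$ in the scaled $C^1$ norm.

In the scaled coordinates each exact step is $\mathrm{id}+O(1/n)$ in $C^2$. The discrete Gronwall inequality then gives a total error $O(n\rho^{k-K})$. Take $k\ge m+K+Kd$. ∎

### The reshaper

We contract the arc $I$ towards $o$, act on it with Lemma 2, and expand it again. Contraction by two-axis twisting is the mechanism of Ref. [9], and the synthesis of such twisting by periodic pulses goes back to Ref. [15]. Here the pulses are weak, so a large one-axis term survives. Its effect turns out to be polynomial, which lets Lemma 2 cancel it.

*Contraction and expansion.* Put $z=\delta p$, $\vartheta=\int\epsilon\,dt$ and $\theta=\phi-\vartheta$. A *block* consists of eight pulses of unit length with $j=\delta$ and $\epsilon=0$. They alternate with nine gaps of length $\pi/\Lambda$ with $j=0$. In a gap the tilt can set $\vartheta$ to any value modulo $2\pi$. We choose the pulse phases

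$$\vartheta_0+(\alpha,\ \alpha+\pi,\ -\alpha,\ -\alpha+\pi,\ -\alpha,\ -\alpha+\pi,\ \alpha,\ \alpha+\pi),\qquad\alpha=\pi/4,$$

and return $\vartheta$ to zero in the last gap. Let $T_b$ be the length of the block and $\chi(t)$ the indicator function of the pulses. The Hamiltonian for $(\theta,p)$ is

$$H_\delta(t)=\tfrac12\delta\Lambda p^2-\chi(t)\sqrt{1-\delta^2p^2}\,\cos(\theta+\vartheta).$$

At $\delta=0$ the motion is $p\mapsto p+A(\theta,t)$. During each pair of pulses, $A=-a(t)\sin(\theta+\vartheta_0\pm\alpha)$, where $a(t)\ge0$ is a trapezoid that returns to zero. The time average of $A$ is a negative multiple of $\sin(\theta+\vartheta_0)$. The average of $A^2$ is independent of $\theta$, because $2\alpha=\pi/2$.

Averaging $\frac12\Lambda(p+A)^2$ therefore gives, up to a constant,

$$K_\pm=\tfrac12\Lambda p^2\pm\lambda p\sin\theta,\qquad\lambda>0,$$

with the minus sign for $\vartheta_0=0$ and the plus sign for $\vartheta_0=\pi$. The block map is $\Phi_\delta=\exp(\delta T_bX_{K_\pm})+\delta^2Y+O(\delta^3)$ for some $Y$, where $X_K$ denotes the Hamiltonian vector field of $K$.

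The order of the phases ensures $H_{-\delta}(T_b-t)=-H_\delta(t)$. Hence $\Phi_{-\delta}=\Phi_\delta^{-1}$, which forces $Y=0$. Thus

$$\Phi_\delta=\exp(\delta T_bX_{K_\pm})+O(\delta^3) \tag{S2}$$

in $C^2$ for bounded $p$.

In the coordinates $q$ and $P=\zeta/\delta$,

$$K_\pm=\pm\lambda qP+\tfrac12\Lambda(1+q^2/4)^2P^2 .$$

Let $E_\pm$ be the flows of $K_\pm$ for the time $L=\lambda^{-1}\ln(1/\rho)$. We also use three elementary maps:

- the dilation $\mathsf D(q,P)=(\rho q,P/\rho)$;
- the point transformation $\mathsf G_g(q,P)=(g(q),P/g'(q))$;
- the shear $\mathsf S_u$, which is the time-one flow of $u(q)P^2/2$.

Write $\simeq$ for equality of two maps and of their Jacobians on the axis $P=0$. Then $\mathsf S_u\mathsf S_v\simeq\mathsf S_{u+v}$. Integrating the linearized equations along the axis gives

$$E_-\simeq\mathsf D\,\mathsf S_u,\qquad E_+\simeq\mathsf S_u\,\mathsf D^{-1},\qquad u(q)=\Lambda\int_0^L\Big(e^{\lambda t}+\tfrac14q^2e^{-\lambda t}\Big)^2dt. \tag{S3}$$

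The function $u$ is a quartic polynomial, and $\rho^2u$ has bounded coefficients as $\rho\to0$.

*The middle stage.* The change from $(\phi,z)$ to $(q,\zeta)$ has a diagonal Jacobian on the equator, so it preserves the form of Proposition 1. We may therefore regard $g$ and $\kappa$ as functions of $q$. In the coordinates $(q,P)$ the target is $\mathsf G_g\mathsf S_{\delta\kappa}$.

By approximation, we may take $\kappa$ to be a polynomial. We may also take $g$ to be the time-one map of a polynomial field $v_t(q)$ with $v_t(0)=0$. For this, approximate in $C^2$ the field that generates the isotopy $(1-t)q+tg(q)$. Then $\mathsf G_g$ is generated by $v_t(q)P$. Define

$$M=\mathsf D\,\mathsf S_{-u}\,\mathsf G_g\,\mathsf S_{\delta\kappa-u}\,\mathsf D^{-1}.$$

By (S3), $E_+ME_-\simeq\mathsf G_g\mathsf S_{\delta\kappa}$, which is the target.

In the coordinates $q=\rho Q$, $\zeta=\delta\rho\Pi$, the map $M$ becomes

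$$\mathsf S_{-\rho^2u}\,\mathsf G_g\,\mathsf S_{\rho^2(\delta\kappa-u)} .$$

Its three factors are flows of polynomial Hamiltonians with bounded coefficients and no linear terms. They preserve the axis, so trajectories from a fixed small neighbourhood of the relevant segment stay bounded. Lemma 2 thus applies whenever $\delta$ is comparable to a power of $\rho$.

*Errors.* Choose $\delta\in[\rho^K/2,\rho^K]$ so that $L/(\delta T_b)$ is an integer, and realize each of $E_\pm$ by that many blocks. Below, $\gamma$ denotes exponents independent of $K$ and $m$.

Within a distance $\rho^\gamma$ of the relevant segments of the axis, $E_\pm$ and $M$ have $C^2$ norms $O(\rho^{-\gamma})$ in $(q,P)$. For $E_\pm$ this follows from Gronwall's inequality over the time $L$. The same inequality and (S2) show that the blocks reproduce $E_\pm$ there with $C^1$ error $O(\delta^2\rho^{-\gamma})$. Lemma 2 reproduces $M$ with $C^1$ error $O(\rho^{m-\gamma})$.

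For large $K$ and $m$ all intermediate points remain in these neighbourhoods. The composition and its Jacobian then differ from the target by $O((\delta^2+\rho^m)\rho^{-\gamma})$ on the axis. Returning to $(q,\zeta)$ multiplies the error by at most $1/\delta$, leaving

$$O(\rho^{K-\gamma}+\rho^{m-K-\gamma}).$$

Choose $K>\gamma$, then $m>K+\gamma$, and let $\rho\to0$. This proves Proposition 1. ∎

### The amplifier

We sweep the tilt slowly, as in autoresonance [16], but follow the *unstable* phase-locked solution. Nearby trajectories leave it one after another, and each keeps approximately the imbalance at which it left. We must show that this dependence is strictly monotone.

Fix $c<c_1<c_2<c_3<1$ and a small $\mu$. With the slow time $\sigma=\Lambda\mu^2t$, set

$$\epsilon=-\Lambda Z(\sigma),\qquad j=\Lambda\mu^2B(\sigma).$$

Here $Z$ is smooth with $|Z'|\le1$. It vanishes for $\sigma\le-3$, equals $\sigma$ for $\sigma\ge-c_3$, and satisfies $|Z|<1$ up to $\sigma=c_3$. The smooth function $B\ge0$ equals $2/r(Z)$ for $\sigma\le c_2$ and vanishes for $\sigma\ge c_3$. The protocol ends at $\sigma=c_3$. Continuing the equations beyond that time does not change $z$. They read

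$$\frac{dz}{d\sigma}=-Br(z)\sin\phi,\qquad\frac{d\phi}{d\sigma}=\frac{z-Z}{\mu^2}-Br'(z)\cos\phi . \tag{S4}$$

*Near the saddle.* Put $p=(z-Z)/\mu$ and $\tau=\sigma/\mu$. For $\sigma\le c_2$ and bounded $p$,

$$\frac{d\phi}{d\tau}=p+O(\mu),\qquad\frac{dp}{d\tau}=-Z'(\sigma)-2\sin\phi+O(\mu),$$

with the same bounds for derivatives of the remainders. The frozen system, with $\mu=0$ and $\sigma$ fixed, has a saddle at $p=0$, $\phi=\pi+\arcsin(Z'/2)$.

We use the persistence theorem for slowly varying saddles [17,18]. It states that the solutions which have stayed in a fixed small neighbourhood of the saddle at all earlier times form a smooth curve at each time. As $\mu\to0$, this curve converges in $C^1$, uniformly in $\sigma$, to the local unstable manifold of the frozen saddle. For $\sigma\le-3$ our system is autonomous, and the curve is the local unstable manifold of $(\phi,z)=(\pi,0)$.

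When $Z'=1$, the frozen potential is $V=\phi-2\cos\phi$, with $\phi$ lifted to the real line. All its maxima to the left of $7\pi/6$ are lower than $V(7\pi/6)$. The unstable branch

$$p=-\sqrt{2[V(7\pi/6)-V(\phi)]}$$

therefore runs to $p=-\infty$. Choose $\phi_*$ on it where $p=-p_*$, with $p_*$ large and fixed.

Follow the persistent curve for a bounded interval of $\tau$. For each $\sigma_0\in[-c_1,c_1]$ this gives a trajectory that reaches $\phi_*$ at the time $\sigma_0$ and depends smoothly on $\sigma_0$. Write the curve there as $p=W(\phi,\tau)$. Its invariance gives $\partial_\tau W=dp/d\tau-\partial_\phi W\,d\phi/d\tau$. This vanishes for the frozen branch, and so tends to zero by $C^1$ convergence. At the section $\phi=\phi_*$ we thus have, as $\mu\to0$,

$$z=z_0=\sigma_0-\mu\,[p_*+o(1)],\qquad\frac{dz_0}{d\sigma_0}=1+o(1). \tag{S5}$$

*Far from the saddle.* Take $s=-\phi$ as the independent variable. With $d=\sigma-z$ and $\Delta=d+\mu^2Br'\cos s$, Eq. (S4) becomes

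$$\frac{d\sigma}{ds}=\frac{\mu^2}{\Delta},\qquad\frac{dz}{ds}=\frac{\mu^2Br\sin s}{\Delta}.$$

Define the corrected imbalance

$$\tilde z=z+\frac{\mu^2Br\cos s}{d}.$$

The leading oscillation cancels in its derivative. Indeed $d\tilde z/ds=R(s,z,\sigma)$, where

$$R=\mu^2Br\sin s\Big(\frac1\Delta-\frac1d\Big)+\mu^2\cos s\,\frac{d}{ds}\frac{Br}{d}.$$

For $|z|\le c_2$ and $\mu p_*/4\le d\le3$, and for small $\mu$, we have $d/2\le\Delta\le2d$ and

$$|R|\le C\mu^4d^{-3},\qquad|\partial_zR|+|\partial_\sigma R|\le C\mu^4d^{-4}. \tag{S6}$$

In this subsection $C$ is independent of $p_*$ and $\mu$.

Let $d_0=\sigma_0-z_0$. As long as $|z-z_0|\le d_0/2$, we have $d\ge d_0/2+\sigma-\sigma_0$. Integrating (S6) with $ds=\Delta\,d\sigma/\mu^2$ then gives

$$|z-z_0|\le C\mu^2/d_0\le Cd_0/p_*^2 .$$

For large $p_*$ this improves the assumed bound, which therefore holds until the end of the protocol.

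Next differentiate with respect to $\sigma_0$ at fixed $s$, and denote the derivatives by $\sigma_1$, $z_1$ and $\tilde z_1$. Initially $\sigma_1=1$ and $z_1=1+o(1)$. Along a trajectory,

$$\frac{d\sigma_1}{d\sigma}=-\frac1\Delta\Big[\sigma_1-z_1+O(\mu^2)\big(|\sigma_1|+|z_1|\big)\Big].$$

As long as $|z_1|\le2$, this equation prevents $|\sigma_1|$ from exceeding $3$. Then (S6) gives $|d\tilde z_1/d\sigma|\le C\mu^2/d^3$, and the definition of $\tilde z$ gives $|\tilde z_1-z_1|\le C\mu^2/d^2$. Integration yields

$$|z_1-1|\le C/p_*^2+o(1),$$

which again improves the assumed bound.

Once $B=0$, the imbalance is constant, so $z_1$ is the derivative of the final imbalance. Choosing $p_*$ large and then $\mu$ small, we obtain

$$z_{\rm out}=\sigma_0+O(\mu p_*),\qquad\frac{dz_{\rm out}}{d\sigma_0}\ge\frac12 .$$

In particular, the range of $z_{\rm out}$ contains $[-c,c]$ in its interior.

*Loading from the equator.* Fix this $\mu$. At $\sigma=-3$ the trajectories just described form a compact arc $\Gamma$ of the local unstable manifold of $(\pi,0)$. The flow preserves their order along the persistent curve, which is a graph over $\phi$. Later arrivals at $\phi_*$ therefore start at larger $\phi$, and $dz_{\rm out}/d\phi>0$ along $\Gamma$.

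Before the sweep, hold the static controls $\epsilon=0$, $j=2\Lambda\mu^2$ for a long time. The equator passes through the saddle and is transverse to its stable manifold. By the inclination lemma [18], the images of such a curve contain arcs that converge in $C^1$ to any given compact arc of the unstable manifold. The linearized flow at the saddle shows that the direction of increasing $\phi$ is preserved.

For a sufficiently long hold, a short arc of the equator is thus mapped so close to $\Gamma$ that the positive slope and the range of $z_{\rm out}$ persist. This proves Proposition 2. ∎

## Quantum fluctuations

We use the coherent-state, or Berezin–Toeplitz, quantization [19],

$$\mathsf T(w)=\frac{N+1}{4\pi}\int w(\mathbf s)\,|\mathbf s\rangle\langle\mathbf s|\,d\Omega .$$

This map is positive and unital. For real $w$ it therefore satisfies $\|\mathsf T(w)\|\le\sup|w|$ and $\mathsf T(w)^2\le\mathsf T(w^2)$. It is also covariant under rotations, so that $i[\hat S_z,\mathsf T(w)]=\mathsf T(\partial_\phi w)$, and likewise for $\hat S_x$.

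Coherent states obey $(\hat S_z-Nz/2)|\mathbf s\rangle=(1-z^2)\partial_z|\mathbf s\rangle$. Integration by parts gives

$$\hat S_z\mathsf T(w)+\mathsf T(w)\hat S_z=\mathsf T\big((N+2)zw-(1-z^2)\partial_zw\big).$$

In particular, $\mathsf T(z)=2\hat S_z/(N+2)$. Combining the commutator and the anticommutator, we find the exact identity

$$i[\hat H,\mathsf T(w)]=\mathsf T(X_Hw)+\frac\Lambda N\,\mathsf T\big(2z\partial_\phi w-(1-z^2)\partial_z\partial_\phi w\big).$$

The last term has norm $O(\|w\|_{C^2}/N)$.

Let $U_t$ be the propagator, and let $F_t$ be the response of the part of the protocol after time $t$. Since $\partial_tF_t+X_HF_t=0$, the derivative of $U_t^\dagger\mathsf T(F_t)U_t$ has norm $O(1/N)$. Integrating over the protocol gives

$$\Big\|U^\dagger\frac{2\hat S_z}{N}U-\mathsf T(F)\Big\|\le\frac CN, \tag{S7}$$

where $C$ depends only on $\Lambda$ and the protocol. Applied to coherent inputs, this shows that the many-body contrast of the pulse train is $1-O(1/N)$.

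Now take the protocol of Theorem 2 with $f=\phi/\pi$ and a tolerance $\eta'<1/\pi$. Let $F_0(\phi)=F(\phi,0)$. After undoing the imprinted rotation, Taylor's theorem on the sphere writes the response as

$$F_0(\phi)+ay+bz+w,\qquad|w|\le C(1-x),$$

uniformly for $\phi\in I$. Here $|a-1/\pi|<\eta'$ and $|b|<\eta'$.

Put $\hat n=N/2-\hat S_x$. In the eigenbasis of $\hat S_x$, a beta integral gives

$$\mathsf T\big((1-x)^2\big)=\frac{4(\hat n+1)(\hat n+2)}{(N+2)(N+3)} .$$

Hence $\langle\mathsf T(w)^2\rangle^{1/2}\le C(1+\nu)/N$. By (S7) and the triangle inequality, the measured imbalance satisfies

$$\big\langle(z_{\rm out}-F_0(\phi))^2\big\rangle^{1/2}\le\frac{(1/\pi+\eta')\,\xi_y+\eta'\xi_z}{\sqrt N}+\frac{C(1+\nu)}{N}.$$

Counting noise adds at most $\sigma_d/N$ to the right-hand side.

Extend $F_0$ beyond $I$ with slope $1/\pi$, and use the estimator $F_0^{-1}(z_{\rm out})$. Its Lipschitz constant is at most $\pi/(1-\pi\eta')$. Multiplying the last bound by this constant and taking $\eta'$ small enough gives Eq. (5) and the counting-noise estimate. This proves Theorem 3. ∎
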